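\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\hv}{\mathbf{h}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\title{Delay Limited Secrecy with a Finite Key Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a block fading wiretap channel on which every packet must be decoded in the block in which it arrives, and the receiver can carry only $B$ nats per channel use from one block to the next. The transmitter has either full channel state information (CSI) or only that of the main channel. In both scenarios, for every $B$ and every signal-to-noise ratio, the least leakage over all codes is shown to equal the least loss of a scalar queue over all power control policies. We then solve this control problem for large $B$, with sharp constants. With full CSI, the memory needed to operate at the delay limited secrecy capacity with outage probability $\epsilon$ is asymptotic to an explicit multiple of $\epsilon^{-1/2}$. The best previous bound was $O(\epsilon^{-1}\log\epsilon^{-1})$, with no converse. A rate reduction of order $B^{-2}$ makes the outage exponentially small. With only the main CSI, the least leakage at capacity is asymptotic to an explicit multiple of $B^{-1}$. Achievability rests on a recursively hashed state that acts as a key buffer even when the legitimate nodes do not know how much of it is secret.
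\end{abstract}

\section{Introduction}

Voice, video and control traffic lose their value if they arrive late, and on a wireless link they can be overheard. Fading makes these two problems hard to solve together. A deadline prevents the transmitter from waiting for a good channel, and in some blocks the eavesdropper has the better one. The known remedy is to store secrecy in the good blocks and spend it in the bad ones. This paper determines how much storage that remedy needs.

Secrecy from channel noise goes back to Wyner~\cite{Wyner} and, for Gaussian channels, to~\cite{LH}. Gopala, Lai and El Gamal~\cite{GLE} found the ergodic secrecy capacity under block fading, which requires coding over many blocks. Without secrecy, the rate that can be guaranteed in every block is the delay limited capacity of Hanly and Tse~\cite{HT}. A wiretap code confined to one block gives no such guarantee, since it suffers a secrecy outage whenever the eavesdropper's gain is the larger one~\cite{Bloch}.

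Khalil, Koyluoglu, El Gamal and Youssef~\cite{KKEY} removed this obstacle by sharing a key during one long super-block and using it as a one time pad during the next. Their bounds on the delay limited secrecy capacity meet at high signal-to-noise ratio (SNR) under full CSI. Gungor, Tan, Koksal, El Gamal and Shroff~\cite{Gungor} then found the capacity $C$ at every SNR, for both full and main CSI. Both papers need an unbounded key buffer and an unbounded initialization phase to reach their rates. For finite buffers, the best result we know is also in~\cite{Gungor}: with full CSI, a buffer of size $O(\epsilon^{-1}\log\epsilon^{-1})$ supports rate $C$ with outage probability $\epsilon$. That result has no converse and does not cover main CSI. More recently, Besser, Schaefer and Poor~\cite{BSP} computed the probability of exhausting a key budget under given scheduling rules.

We characterize the problem for every memory size $B$, with a converse that holds for all codes. Theorem~\ref{thm:exact} identifies the least leakage rate $\ell(R,B)$ at packet rate $R$ with the least loss of a controlled queue. We then evaluate it near capacity. For fixed real $\chi$ and $B\to\infty$,
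\begin{align}
\text{full CSI:}\qquad & B^2\,\ell^F\Big(C^F-\frac{\chi}{B^2},B\Big)\;\to\;\Big[\frac{\pi^2\sigma_F^4}{2J}-\gamma\chi\Big]^+, \label{eq:introF}\\
\text{main CSI:}\qquad & B\,\ell^M\Big(C^M-\frac{\chi}{B},B\Big)\;\to\;\frac{\gamma\chi}{e^{2\gamma\chi/\sigma_M^2}-1}. \label{eq:introM}
\end{align}
The constants are single-letter expectations under the capacity achieving power policy of the respective scenario. With full CSI, the least outage probability obeys~\eqref{eq:introF} divided by $C^F$. Hence the memory needed at capacity is of order $\epsilon^{-1/2}$, and no code can improve the constant. The packets that are not in outage are secret jointly and in the strong sense, and no initial key is needed. Comparing \eqref{eq:introF} with \eqref{eq:introM} shows that the eavesdropper's CSI changes the order of the required memory, although it is used only to choose the power and the blocks to give up.

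Several ingredients have precedents. Our code uses privacy amplification~\cite{BBCM}. Repeated hashing into a small shared state appears in the dynamic secrets of Xiao, Gong and Towsley~\cite{XGT} and in entropy pools~\cite{BH}. Inverse square laws, up to logarithmic factors, are known for the power--delay tradeoff~\cite{BG} and for energy harvesting batteries~\cite{SK}. Our full CSI power rule is modeled on Brownian drift control~\cite{AHS}, and the right side of~\eqref{eq:introM} is the loss rate of a Brownian motion reflected in an interval~\cite{Harrison}. The contribution here is the exact coding theorem for finite memory and the proof that \eqref{eq:introF} and \eqref{eq:introM} are the limits over all codes.

Section~II gives the model. Section~III proves the coding theorem for arbitrary memory, and Section~IV collects facts on stationary power control. Sections~V and~VI treat full and main CSI, and Section~VII concludes.

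\section{System Model}

Alice transmits to Bob over $T$ blocks of $n$ channel uses while Eve listens. In block $t$, Bob and Eve receive
\[
Y_t=\sqrt{h_m(t)}\,X_t+N_{m,t},\qquad Z_t=\sqrt{h_e(t)}\,X_t+N_{e,t},
\]
where $X_t\in\mathbb{C}^n$ and the noise is white, complex Gaussian and of unit variance. There is no feedback. The pairs $\hv(t)=(h_m(t),h_e(t))$ are i.i.d.\ with a joint density. As in~\cite{KKEY}, the main channel is bounded and invertible. Precisely, we assume
\[
h_m\le\bar h<\infty,\qquad \E[1/h_m]<\infty,\qquad 0<\Pr(h_e<h_m)<1 .
\]
In block $t$, Alice and Bob know $c^t=(c_1,\dots,c_t)$, where $c_t=\hv(t)$ under full CSI and $c_t=h_m(t)$ under main CSI. Eve knows all the gains.

The packets $W_1,\dots,W_T$ are independent and uniform on $\mathbb{Z}_K$. A \emph{code with memory $B$} has the following form.
\begin{enumerate}
\item Alice's signal $X_t$ is a function of $(\Omega,W^t,c^t)$. Her private randomness $\Omega$ is independent of the packets, the gains and the noise.
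\item Bob keeps a state $S_t$ with at most $e^{nB}$ values. The pair $(\hat W_t,S_t)$ is a function of $(S_{t-1},Y_t,c^t)$.
\item The initial key $S_0$ is a function of $\Omega$ with at most $e^{nb}$ values, where $0\le b\le B$. Unless stated otherwise, $b=0$.
\end{enumerate}
The CSI history does not grow with $n$ and is not charged to the memory. Our converse leaves Alice's memory unrestricted, while in our codes she stores only a copy of $S_t$.

All entropies and mutual informations are evaluated for a fixed fading path $\hv^T$, so they are functions of that path. The symbol $\E$ includes the average over the path. Put $\Lambda_t=\frac1nI(W^t;Z^t)$ and $R_n=\frac1n\log K$.

\begin{definition}
For fixed $T$, a sequence of codes with memory $B$ is \emph{admissible at rate $R$} if $R_n\to R$, $\Pr(\hat W^T\ne W^T)\to0$, and $\frac1{nT}\sum_t\E\|X_t\|^2\le\bar P$. The \emph{least leakage rate} is
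\[
\ell(R,B)=\limsup_{T\to\infty}\ \inf\ \limsup_{n\to\infty}\ \tfrac1T\E\Lambda_T ,
\]
where the infimum is over admissible sequences.
\end{definition}

\begin{definition}
A set $\Oc=\Oc(\hv^T)$ of blocks is an \emph{outage set} for an admissible sequence if $I(W_{\Oc^c};Z^T\mid W_{\Oc})\to0$ in probability as $n\to\infty$. The \emph{least outage probability} is
\[
P_{out}(R,B)=\limsup_{T\to\infty}\ \inf\ \tfrac1T\E|\Oc|,
\]
where the infimum is over admissible sequences and their outage sets.
\end{definition}

The mutual information in the second definition is not divided by $n$. The chain rule gives
\begin{equation}\label{eq:lout}
\ell(R,B)\le R\,P_{out}(R,B).
\end{equation}

Both definitions treat the packets jointly, whereas~\cite{KKEY} evaluates the equivocation one packet at a time. The distinction matters. If one uniform key $S_0$ is reused in every block, the sequence $(W_t+S_0)_t$ is independent of each single packet, although it reveals all their differences. A per-packet criterion is therefore met at every rate that the main channel supports; see~\cite{SS} for a related observation.

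We use natural logarithms, $[x]^+=\max\{x,0\}$, and the superscripts $F$ and $M$ for the two scenarios when they must be distinguished. Finally, let
\[
r(\hv,p)=\Big[\log\frac{1+h_mp}{1+h_ep}\Big]^+,\qquad
p_R=\frac{e^R-1}{h_m},\qquad
R_{\max}=\log\Big(1+\frac{\bar P}{\E[1/h_m]}\Big).
\]
Here $p_R$ is the channel inversion power and $R_{\max}$ is the delay limited capacity without secrecy. Throughout, $0<R<R_{\max}$, so that $\E p_R<\bar P$.

\section{Key Memory of Arbitrary Size}

The results of this section hold in both scenarios. For a real sequence $x=(x_1,\dots,x_T)$, define a queue of size $B$ by $Q_0=b$ and
\begin{equation}\label{eq:queue}
u_t=Q_{t-1}+x_t,\qquad Q_t=\min\{B,[u_t]^+\},\qquad \lambda_t=[-u_t]^+ .
\end{equation}
Its \emph{loss} is $L_B(x)=\sum_t\lambda_t$, and its \emph{overflow} in step $t$ is $[u_t-B]^+$. With $L_t=\lambda_1+\dots+\lambda_t$, the recursion can be written as
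\begin{equation}\label{eq:maxplus}
L_t=\max\{L_{t-1},\,L_{t-1}-u_t\},\qquad L_t-Q_t=\max\{L_{t-1}-B,\,L_{t-1}-u_t\}.
\end{equation}
The following minimality property of reflection is standard.

\begin{lemma}\label{lem:LP}
$L_B(x)$ is the minimum of $\sum_tl_t$ over all $(a_t,l_t)$ that satisfy
\[
a_0\le b,\qquad 0\le a_t\le B,\qquad l_t\ge0,\qquad a_t\le a_{t-1}+x_t+l_t .
\]
For $b=0$, it follows that:
\begin{enumerate}
\item[(a)] $L_B$ is convex, and $L_B(x')\le L_B(x)+\sum_t[x_t-x_t']^+$;
\item[(b)] $L_{B+B'}(x+x')\le L_B(x)+L_{B'}(x')$;
\item[(c)] replacing consecutive entries of $x$ by their sum does not increase $L_B$;
\item[(d)] a cyclic shift of $x$ changes $L_B$ by at most $B$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
The pair $(Q_t,\lambda_t)$ is feasible. For any feasible pair, induction with~\eqref{eq:maxplus} gives $\sum_{i\le t}l_i\ge L_t$ and $\sum_{i\le t}l_i-a_t\ge L_t-Q_t$. Claims (a)--(c) follow by averaging, modifying, adding or subsampling feasible pairs. For (d), the loss of a concatenation of $x'$ and $x''$, in either order, lies between $L_B(x')+L_B(x'')-B$ and $L_B(x')+L_B(x'')$.
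\end{IEEEproof}

We begin with the converse. It shows that the secret content of Bob's state can do no better than the queue, whatever the code.

\begin{theorem}\label{thm:conv}
Take any code with memory $B$ and any fading path. Put $p_t=\frac1n\E[\|X_t\|^2\mid\hv^T]$, $r_t=r(\hv(t),p_t)$ and $\phi_t=\frac1nH(W_t|\hat W_t)$. Then $p_t$ depends only on $c^t$, and
\[
R_n\le\log(1+h_m(t)p_t)+\phi_t,\qquad \Lambda_T\ge L_B\big((r_t-R_n+\phi_t)_t\big).
\]
\end{theorem}

\begin{IEEEproof}
The claim on $p_t$ follows from the form of the encoder. Since $W_t$ is independent of $S_{t-1}$,
\[
nR_n\le I(W_t;Y_t|S_{t-1})+n\phi_t\le I(X_t;Y_t)+n\phi_t ,
\]
which gives the first inequality.

Without feedback, $\phi_t$ and $\Lambda_t$ depend only on the two marginal channels. We may therefore couple the noises in each block so that the weaker output is a degraded version of the stronger. The converse for the Gaussian wiretap channel~\cite{LH} then states that $I(X_t;Y_t|Z_t)\le nr_t$.

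Let $\Omega_t=(\Omega,W^t)$ and $a_t=\frac1nI(\Omega;S_t|W^t,Z^t)$. Then $0\le a_t\le B$ and $a_0\le b$. Define
\[
E_t=I(\Omega_t;S_t,W^t|Z^t)=H(W^t|Z^t)+na_t=n(tR_n-\Lambda_t+a_t).
\]
We have
\begin{align*}
E_t&\le I(\Omega_t;S_t,W^{t-1},\hat W_t|Z^t)+n\phi_t\\
&\overset{(a)}{\le} I(\Omega_t;S_{t-1},W^{t-1}|Z^t)+I(\Omega_t;Y_t|S_{t-1},W^{t-1},Z^t)+n\phi_t\\
&\overset{(b)}{\le} I(\Omega_t,Z_t;S_{t-1},W^{t-1}|Z^{t-1})+I(X_t;Y_t|Z_t)+n\phi_t\\
&\overset{(c)}{\le} E_{t-1}+nr_t+n\phi_t .
\end{align*}
Here (a) holds because $(S_t,\hat W_t)$ is a function of $(S_{t-1},Y_t)$. Step (b) uses the chain rule and the fact that $(Y_t,Z_t)$ depends on the other variables only through $X_t$. For (c), note that $(\Omega_t,Z_t)$ is a function of $\Omega_{t-1}$ and of $(W_t,N_{e,t})$, and the latter pair is independent of the past. Thus
\[
a_t\le a_{t-1}+(r_t-R_n+\phi_t)+(\Lambda_t-\Lambda_{t-1}).
\]
Since $\Lambda_t$ is nondecreasing, Lemma~\ref{lem:LP} completes the proof.
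\end{IEEEproof}

The next theorem attains this bound. An ordinary key buffer cannot be run under main CSI, because Alice does not know how many secret bits a block has produced. We instead hash the old state and the whole codeword index into the new state. For later use, we allow a rule based on $c^t$ to declare block $t$ \emph{open}, meaning that its packet is sent without protection.

\begin{theorem}\label{thm:ach}
Fix $T$, $B$, $b$, powers $p_t(c^t)\ge p_R$, and a rule that selects the set $\Oc$ of open blocks. Run the queue~\eqref{eq:queue} on the remaining blocks with $x_t=r(\hv(t),p_t)-R$, and let $L$ be its loss. There are codes with memory $B$ such that $R_n\to R$, $\|X_t\|^2\le np_t$, $\Pr(\hat W^T\neq W^T)\to0$, and $I_n=I(W_{\Oc^c};Z^T|W_\Oc)$ satisfies
\begin{equation}\label{eq:ach}
[I_n/n-L]^+\to0,\qquad I_n\,\ind\{u_t>0\text{ for all }t\notin\Oc\}\to0
\end{equation}
in probability.
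\end{theorem}

\begin{IEEEproof}
{\bf Codebook Generation and Encoding:}
Apply the coding theorem for the Gaussian channel on a grid of rates and take a diagonal sequence. This gives $\eta_n\to0$ with the following property. For every integer $M\le e^{n/\eta_n}$, the unit gain channel has a code with $M$ codewords, each of energy at most $n(M^{1/n}e^{\eta_n}-1)$, and with maximal error probability at most $\eta_n$. Set
\[
K=\lfloor e^{n(R-\eta_n)}\rfloor,\qquad
K_t'=\big\lfloor e^{n(\min\{\log(1+h_m(t)p_t),\,1/\eta_n\}-R)}\big\rfloor,\qquad M_t=KK_t' .
\]
In block $t$, Alice uses the code of size $M_t$ scaled by $1/\sqrt{h_m(t)}$. Then $\|X_t\|^2\le np_t$, and $\frac1n\log M_t\to\log(1+h_m(t)p_t)$ on each path. The codewords are indexed by $V_t=(V_t',V_t'')\in\mathbb{Z}_K\times\{1,\dots,K_t'\}$.

Let $\Sc$ have $\lfloor e^{nB}\rfloor$ elements, and let $S_0$ be uniform on $\lfloor e^{nb}\rfloor$ of them. Let $f_t$ and $g_t$, $t\le T$, be independent uniformly random functions with values in $\mathbb{Z}_K$ and $\Sc$, respectively. They are defined on the largest possible index set, do not depend on the fading, and are known to Eve. In a block that is not open, Alice draws $V_t''$ uniformly and sets
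\begin{equation}\label{eq:hash}
V_t'=W_t-f_t(S_{t-1},V_t''),\qquad S_t=g_t(S_{t-1},V_t).
\end{equation}
In an open block she sends $V_t=(W_t,1)$ and keeps $S_t=S_{t-1}$.

{\bf Error Analysis:}
Bob decodes $V_t$ and then obtains $W_t$ and $S_t$ from~\eqref{eq:hash}. The total error probability is at most $T\eta_n$ for every choice of the hash functions.

{\bf Equivocation Computation:}
Fix a fading path. The packets and outputs of the open blocks are independent of all the others, so we delete those blocks and assume $\Oc=\emptyset$. For any fixed hash functions, $S_0,V_1,\dots,V_T$ are independent and uniform, and they determine $W^T$ through~\eqref{eq:hash}.

Let $\mu_t(z|v)$ be the density of $Z_t$ given $V_t=v$, and let $\mu_t(z)$ be its average over $v$. Fix $\eta>0$ and put
\[
\zeta_t=\min\{M_t,\ (1+h_e(t)p_t)^ne^{2n\eta}\}.
\]
Let $\delta$ be the probability that $\mu_t(Z_t|V_t)>\zeta_t\mu_t(Z_t)$ for some $t$. It does not depend on the hash functions, and we claim that it is exponentially small in $n$. The ratio $\mu_t(z|v)/\mu_t(z)$ never exceeds $M_t$. Let $\mu^*$ be the white Gaussian density of variance $1+h_ep_t$. The energy constraint gives
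\[
\log\frac{\mu_t(Z_t|V_t)}{\mu^*(Z_t)}\le n\log(1+h_ep_t)
+\frac{h_ep_t(n-\|N_{e,t}\|^2)+2\sqrt{h_e}\,\mathrm{Re}\langle X_t,N_{e,t}\rangle}{1+h_ep_t}.
\]
By the Chernoff bound, the last term exceeds $n\eta$ with exponentially small probability. By Markov's inequality, $\mu^*(Z_t)/\mu_t(Z_t)>e^{n\eta}$ with probability at most $e^{-n\eta}$. This proves the claim.

Let $\mu_t'(z|v)=\mu_t(z|v)\ind\{\mu_t(z|v)\le\zeta_t\mu_t(z)\}$. Let $\mathsf P'$ be the sub-probability law of $(W^T,Z^T)$ obtained by using $\mu_t'$ in place of $\mu_t$; its mass is $1-\delta$. Let $\mathsf Q$ be the product of the true marginals, which has density $K^{-T}\prod_t\mu_t(z_t)$. Put $A=\int(d\mathsf P'/d\mathsf Q)^2d\mathsf Q$. The density of the true joint law with respect to $\mathsf Q$ is at most $K^T$. Convexity of divergence and Jensen's inequality therefore give
\begin{equation}\label{eq:IA}
I_n\le\log\frac{A}{(1-\delta)^2}+\delta\log\frac{K^T}{\delta}=\log A+o(1).
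\end{equation}

To bound $A$, take an independent copy $(\tilde S_0,\tilde V^T)$ and generate $\tilde S_t$ and $\tilde W_t$ with the same hash functions. Define
\[
\kappa_t=\int\frac{\mu_t'(z|V_t)\,\mu_t'(z|\tilde V_t)}{\mu_t(z)}\,dz .
\]
With the path fixed and the expectations taken also over the hash functions, let
\[
\alpha_t=K^t\,\E\Big[\ind\{W^t=\tilde W^t\}\prod_{i\le t}\kappa_i\Big],\qquad
\beta_t=K^t\,\E\Big[\ind\{W^t=\tilde W^t,\,S_t=\tilde S_t\}\prod_{i\le t}\kappa_i\Big].
\]
Expanding the square shows that $\alpha_T$ is the mean of $A$. Also, $\E\kappa_t\le1$ and $\E[\kappa_t\ind\{V_t=\tilde V_t\}]\le\zeta_t/M_t$.

Suppose that $(S_{t-1},V_t)\ne(\tilde S_{t-1},\tilde V_t)$. Over the choice of $f_t$, the event $W_t=\tilde W_t$ has probability $1/K$ if the arguments of $f_t$ differ. It is impossible if they agree, because then $V_t'\neq\tilde V_t'$. Independently, $S_t=\tilde S_t$ has probability $1/|\Sc|$. Separating this case from the case of equality, we obtain
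\begin{equation}\label{eq:transfer}
\alpha_t\le\alpha_{t-1}+\tau_t\beta_{t-1},\qquad
\beta_t\le\frac{\alpha_{t-1}}{|\Sc|}+\tau_t\beta_{t-1},\qquad \tau_t=\frac{K\zeta_t}{M_t},
\end{equation}
with $\alpha_0=1$ and $\beta_0=1/\lfloor e^{nb}\rfloor$. Moreover, $\lim\frac1n\log\tau_t\le-x_t+2\eta$.

At the level of exponents, \eqref{eq:transfer} is the recursion~\eqref{eq:maxplus}. By induction,
\[
\limsup_n\tfrac1n\log\alpha_t\le L_t+2\eta t,\qquad
\limsup_n\tfrac1n\log\beta_t\le L_t-Q_t+2\eta t .
\]
Since $\eta$ is arbitrary, \eqref{eq:IA} and Markov's inequality show that $[I_n/n-L]^+\to0$ in probability over the hash functions.

If every $u_t>0$, choose $\eta$ with $2\eta T<\min_tu_t$. Then each $\tau_t\beta_{t-1}$ tends to zero, so $\alpha_T\le1+o(1)$. By \eqref{eq:IA} and Jensen's inequality, the mean of $I_n$ tends to zero.

Finally, truncate the two quantities in~\eqref{eq:ach} at one, add them, and average over the path and the hash functions. The average tends to zero by dominated convergence. For each $n$, fix hash functions that do at least as well as the average.
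\end{IEEEproof}

Call $p_1(c^1),\dots,p_T(c^T)$ a \emph{feasible policy} if $p_t\ge p_R$ for all $t$ and $\frac1T\sum_t\E p_t\le\bar P$. From now on we write $r_t=r(\hv(t),p_t)$.

\begin{theorem}\label{thm:exact}
In both scenarios, for every $B$, $\bar P$ and $R<R_{\max}$,
\[
\ell(R,B)=\limsup_{T\to\infty}\ \inf_{\text{feasible policies}}\ \tfrac1T\,\E L_B\big((r_t-R)_t\big).
\]
\end{theorem}

\begin{IEEEproof}
Theorem~\ref{thm:ach} with $\Oc=\emptyset$ gives ``$\le$'', since $\Lambda_T$ is bounded. For ``$\ge$'', apply Theorem~\ref{thm:conv} to an admissible sequence. Fano's inequality gives $\E\phi_t\to0$. Hence
\[
[p_R-p_t]^+\le[e^R-e^{R_n-\phi_t}]^+/h_m(t),
\]
which tends to zero in mean by dominated convergence. Fix $\epsilon\in(0,1)$ and let $p_t'=p_R+(1-\epsilon)[p_t-p_R]^+$. Its average power is at most $\epsilon\E p_R+(1-\epsilon)\bar P+o(1)$, so it is feasible for large $n$. Since $p_t'\ge(1-\epsilon)p_t$ and $p\,\partial_pr\le1$, we have $r(\hv(t),p_t')\ge r_t+\log(1-\epsilon)$. Apply Lemma~\ref{lem:LP}(a), and let $n\to\infty$ and then $\epsilon\to0$.
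\end{IEEEproof}

In particular, $\ell$ is nondecreasing in $R$. Also, a run of $j=\lceil B/R\rceil+1$ blocks with $h_e\ge h_m$ causes a loss of at least $R$. Therefore
\begin{equation}\label{eq:floor}
\ell(R,B)\ge (R/j)\Pr(h_e\ge h_m)^j ,
\end{equation}
and the leakage can decay at most exponentially in $B$.

\section{Stationary Power Control}

Let $\bar r(c,p)=\E[r(\hv,p)\mid c]$, so that $\bar r=r$ under full CSI. Primes denote derivatives in $p$. On $\{h_m>h_e\}$, with $v_i=h_i/(1+h_ip)$, we have $r'=v_m-v_e$ and $-r''=v_m^2-v_e^2\ge(r')^2$. By Jensen's inequality,
\begin{equation}\label{eq:curv}
0\le\bar r'\le\min\{\bar h,1/p\},\qquad (1/\bar r')'\ge1\quad\text{wherever }\bar r'>0 .
\end{equation}
We will also use
\begin{equation}\label{eq:holder}
|r(\hv,p)-r(\hv,\tilde p)|^2\le\log^2(1+\bar h|p-\tilde p|)\le\bar h|p-\tilde p| .
\end{equation}

For a water level $\nu>0$, let $\hat p_\nu(c)$ maximize $\bar r(c,p)-p/\nu$ over $p\ge0$. By~\eqref{eq:curv}, $\hat p_\nu\le\nu$, and $\partial_\nu\hat p_\nu=(\bar r')^2/(-\bar r'')\in(0,1]$ wherever $\hat p_\nu>0$. The mean of $\max\{p_R,\hat p_\nu\}$ is continuous in $(\nu,R)$ and rises from $\E p_R$ to $\infty$ with $\nu$. It is strictly increasing once it exceeds $\E p_R$. Thus it equals $\bar P$ at a unique level $\nu_R$, which is continuous in $R$. For $|w|<1$, define
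\[
P_{R,w}=\max\{p_R,\hat p_{(1+w)\nu_R}\},\qquad
\Phi_R(w)=\E\max_{p\ge p_R}\Big[(1+w)\bar r(c,p)-\frac{p-\bar P}{\nu_R}\Big].
\]
The inner maximum is attained at $P_{R,w}$. By Lagrange duality,
\[
G(R):=\Phi_R(0)=\max\{\E\,\bar r(c,P(c)):\ P\ge p_R,\ \E P\le\bar P\}.
\]
Put $\Delta(R)=G(R)-R$.

The lemma below shows that $\Delta$ has a unique zero $C$. This is the delay limited secrecy capacity with unlimited memory, and $P^*=P_{C,0}$ is the optimal policy; both were found in~\cite{Gungor}. Our results involve the further constants
\begin{align*}
\gamma&=1+\E\Big[\frac{e^C}{h_m}\Big[\frac1{\nu_C}-\bar r'(c,p_C)\Big]^+\Big],&
J&=\E\Big[\frac{\bar r'(c,P^*)^2}{-\bar r''(c,P^*)}\,\ind\{P^*>p_C\}\Big],\\
\sigma_F^2&=\Var\, r(\hv,P^*(\hv)),&
\sigma_M^2&=\E\,\Var\big(r(\hv,P^*(h_m))\mid h_m\big).
\end{align*}
We have $J>0$ because $\E P^*>\E p_C$. The two variances are positive because $\hv$ has a density and $r$ is strictly decreasing in $h_e$ on $\{h_e<h_m\}$. Under full CSI, the ratio inside $J$ equals $(h_m-h_e)/(h_m+h_e+2h_mh_eP^*)$.

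\begin{lemma}\label{lem:static}
\begin{enumerate}
\item[(a)] $\Delta$ has a unique zero $C\in(0,R_{\max})$, and $\Delta(R)=(\gamma+o(1))(C-R)$ as $R\to C$.
\item[(b)] For $(R,w)$ near $(C,0)$, the quantities $R$, $G(R)$ and $r(\hv,P_{R,w})$ are bounded by a constant $D$. As $(R,w)\to(C,0)$, $\E|P_{R,w}-P^*|\to0$ and $r(\hv,P_{R,w})\to r(\hv,P^*)$ in mean square.
\item[(c)] $\Phi_R'(w)=\E\,\bar r(c,P_{R,w})$ is Lipschitz in $w$, and $\Phi_R'(0)=G(R)$. Near $(C,0)$, $J/2\le\Phi_R''(w)\le4/3$ for almost every $w$. Under full CSI, $\Phi_R''(w)=J+o(1)$ as $(R,w)\to(C,0)$.
\item[(d)] Let $\psi(z)=z-\log(1+z)$. For every $p\ge p_R$,
\[
\big[\bar r(c,P_{R,0})-P_{R,0}/\nu_R\big]-\big[\bar r(c,p)-p/\nu_R\big]\ge\psi\big(|p-P_{R,0}|/\nu_R\big).
\]
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(a) The function $G$ is positive, continuous and nonincreasing. It satisfies $G(R)\le R\Pr(h_e<h_m)+\bar h(\bar P-\E p_R)$, so $\Delta<0$ near $R_{\max}$. This gives the unique zero. Let $\Psi(\nu,R)=\E\max_{p\ge p_R}[\bar r-(p-\bar P)/\nu]$. Then $G(R)=\min_\nu\Psi(\nu,R)=\Psi(\nu_R,R)$, and so
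\[
\Psi(\nu_R,R)-\Psi(\nu_R,C)\le G(R)-G(C)\le\Psi(\nu_C,R)-\Psi(\nu_C,C).
\]
The derivative $\partial_R\Psi=-\E\big[(e^R/h_m)[1/\nu-\bar r'(c,p_R)]^+\big]$ is jointly continuous. Hence $G'(C)=1-\gamma$.

(b) We have $r(\hv,P_{R,w})\le\max\{R,\log(1+2\bar h\nu_R)\}$ and $|P_{R,w}-P^*|\le|(1+w)\nu_R-\nu_C|+|e^R-e^C|/h_m$. Now use~\eqref{eq:holder}.

(c) The formula for $\Phi_R'$ is the envelope theorem. With $\nu=(1+w)\nu_R$, a second differentiation gives
\[
\Phi_R''(w)=(1+w)^{-1}\,\E\big[\partial_\nu\hat p_\nu\,\ind\{\hat p_\nu>p_R\}\big]
\]
for almost every $w$. This is at most $1/(1+w)$. By Fatou's lemma, its lower limit at $(C,0)$ is at least $J$. Under full CSI, for each $h_m$ at most one $h_e$ satisfies $r'(\hv,p_C)=1/\nu_C$. That event is therefore null, and dominated convergence gives the limit $J$.

(d) Write $\nu=\nu_R$. By~\eqref{eq:curv}, $\bar r'(c,P_{R,0}+z)\le1/(\nu+z)$ for $z\ge0$. If $p<P_{R,0}$, then $P_{R,0}=\hat p_\nu$, and $\bar r'(c,P_{R,0}-z)\ge1/(\nu-z)$. In both cases, $|\bar r'-1/\nu|\ge1/\nu-1/(\nu+z)$ at distance $z$ from $P_{R,0}$. Integrate over $z$.
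\end{IEEEproof}

Stationary control already gives a guarantee for a whole session at any fixed $R<C$, in either scenario. Use $p_t=P_{R,0}$ and an initial key $b=B$, and choose $\vartheta>0$ with $\E e^{-\vartheta(r_t-R)}\le1$. The event $u_t\le0$ requires an interval on which $r_i-R$ sums to at most $-B$. By the maximal inequality for supermartingales, this has probability at most $e^{-\vartheta B}$ for each starting point. Theorem~\ref{thm:ach} thus makes all $T$ packets jointly and strongly secret, outside a set of fading paths of probability at most $Te^{-\vartheta B}$. Close to $C$, the power must be adapted to the past, as we show next.

\section{Full Transmitter CSI}

In this section $\sigma^2=\sigma_F^2$ and
\[
\Theta=\frac{\pi^2\sigma^4}{2J}.
\]
We fix a real $\chi$, take $R=C-\chi/B^2$, and write $\nu=\nu_R$ and $\Delta=\Delta(R)=(\gamma\chi+o(1))/B^2$. The converse comes first.

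\begin{theorem}\label{thm:Fconv}
$\liminf_{B\to\infty}B^2\,\ell^F(R,B)\ge\Theta-\gamma\chi$.
\end{theorem}

\begin{IEEEproof}
Fix $\theta\in(0,\pi)$ and put $k=\theta/B$ and $A=\sigma^2/J$. For large $B$, define
\begin{equation}\label{eq:tan}
w(q)=-Ak\tan\big(k(q-B/2)\big)
\end{equation}
on $[-D,B+D]$, and extend $w$ by constants. On that interval,
\begin{equation}\label{eq:riccati}
w'=-(Ak^2+w^2/A).
\end{equation}
Moreover, $\omega:=\sup|w|=O(B^{-1})$, $w'=O(B^{-2})$ and $w''=O(B^{-3})$. Let $V$ be a function with $V'=1+w$.

We claim that, uniformly over $q\in[0,B]$ and over all functions $p(\hv)\ge p_R$,
\begin{equation}\label{eq:super}
\E\Big[V(q+r(\hv,p)-R)-V(q)-\frac{p-\bar P}{\nu}\Big]\le\Delta-\frac{\sigma^4k^2}{2J}+o(B^{-2}).
\end{equation}
It suffices to consider the $p$ that maximizes the bracket for each $\hv$. The derivative of the bracket in $p$ is $V'r'-1/\nu$, with $|V'-1|\le\omega$. So the maximizer lies between $P_{R,-\omega}$ and $P_{R,\omega}$. By Lemma~\ref{lem:static}(b), $\xi=r(\hv,p)-R$ then satisfies $|\xi|\le D$ and $\E\xi^2=\sigma^2+o(1)$. With $w=w(q)$, Taylor's formula bounds the left side of~\eqref{eq:super} by
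\begin{align*}
&\Phi_R(w)-(1+w)R+\tfrac12w'(q)\,\E\xi^2+O(B^{-3})\\
&\qquad=(1+w)\Delta+\frac J2w^2-\frac{\sigma^2}2\Big(Ak^2+\frac{w^2}A\Big)+o(B^{-2}),
\end{align*}
where we used Lemma~\ref{lem:static}(c) and~\eqref{eq:riccati}. The terms in $w^2$ cancel, which proves the claim.

Now take any feasible policy and its queue. Since $0<V'\le1+\omega$, we have $V(Q_t)\le V(u_t)+(1+\omega)\lambda_t$. Given the past, $Q_{t-1}$ is fixed and $p_t$ is a function of the independent pair $\hv(t)$, so \eqref{eq:super} applies. Summing over $t$ and using the power constraint gives
\[
(1+\omega)\,\frac{\E L_B}{T}\ge\frac{\sigma^4\theta^2}{2JB^2}-\Delta-o(B^{-2})-O(B/T).
\]
Apply Theorem~\ref{thm:exact}, and let $B\to\infty$ and then $\theta\uparrow\pi$.
\end{IEEEproof}

For achievability we use the same function $w$, now with $\theta$ slightly above $\pi$, to raise the water level when the queue is low and to lower it when the queue is high. The next lemma keeps the queue away from its ends.

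\begin{lemma}\label{lem:confine}
Let $Q_t\ge0$ and $x_t$ be adapted to a filtration $(\Fc_t)$, with $|x_t|\le D$ and $|Q_t-Q_{t-1}|\le D$. Suppose that, on the event $Q_{t-1}\le\beta$, we have $Q_t\ge Q_{t-1}+x_t$ and $\E[x_t|\Fc_{t-1}]\ge d$, where $0<d\le D$. Then
\[
\limsup_{t\to\infty}\Pr(Q_t\le D)\le\frac{4D^2}{d^2}\exp\Big(-\frac{d(\beta-2D)}{2D^2}\Big).
\]
\end{lemma}

\begin{IEEEproof}
Let $a=d/(2D^2)$. Using $e^{-z}\le1-z+z^2$ for $|z|\le1$, we get
\[
\E e^{-aQ_t}\le(1-ad/2)\,\E e^{-aQ_{t-1}}+e^{-a(\beta-D)} .
\]
Iterate this inequality and apply Markov's inequality.
\end{IEEEproof}

\begin{theorem}\label{thm:Fach}
$\limsup_{B\to\infty}B^2P_{out}^F(R,B)\le[\Theta-\gamma\chi]^+/C$. If $\gamma\chi>\Theta$, then $P_{out}^F(R,B)\le e^{-\Omega(B)}$.
\end{theorem}

\begin{IEEEproof}
Fix $z\ge0$ with $z+\gamma\chi>\Theta$. Choose $\theta>\pi$ and $\epsilon\in(0,1)$ such that
\begin{equation}\label{eq:margin}
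(1-\epsilon)(z+\gamma\chi)>\frac{(1+\epsilon)^2}{1-\epsilon}\,\frac{\sigma^4\theta^2}{2J}.
\end{equation}
Put $k=\theta/B$ and $A=\frac{(1+\epsilon)\sigma^2}{(1-\epsilon)J}$. By Lemma~\ref{lem:static}(b) and (c), there is a constant $w_0\in(0,\epsilon]$ such that, for large $B$ and all $|w|\le w_0$,
\begin{equation}\label{eq:w0}
\Phi_R(w)\ge(1+w)G(R)+\frac{(1-\epsilon)J}{2}w^2,\qquad
e^{2w_0D/A}\,\E\big(r(\hv,P_{R,w})-R\big)^2\le(1+\epsilon)\sigma^2 .
\end{equation}
Let $w(q)$ be given by~\eqref{eq:tan} on the interval around $B/2$ where that expression has modulus at most $w_0$. Set $w=w_0$ to the left of this interval and $w=-w_0$ to its right. In particular, with $\beta=(1-\pi/\theta)B/2$, we have $w=w_0$ on $[0,\beta]$ and $w=-w_0$ on $[B-\beta,B]$.

{\bf The Scheme:}
Choose a set $\mathcal A\subset\{h_e\ge h_m\}$ of probability $z/(RB^2)$, which is possible because $\hv$ has a density. Start from $Q_0=0$. In block $t$, use the power $p_t=P_{R,w(Q_{t-1})}(\hv(t))$ and put
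\[
\xi_t=r_t-R\,\ind\{\hv(t)\notin\mathcal A\}.
\]
Note that $\xi_t=0$ on $\mathcal A$. Declare the block open if $\hv(t)\in\mathcal A$ or $Q_{t-1}+\xi_t\le0$, and in that case keep $Q_t=Q_{t-1}$. Otherwise set $Q_t=\min\{B,Q_{t-1}+\xi_t\}$. This is the queue of Theorem~\ref{thm:ach}, and $u_t>0$ in every block that is not open. By that theorem, the open blocks form an outage set.

{\bf Outage Analysis:}
Let $\Delta'=\Delta+z/B^2$, which is positive for large $B$. Given the past, the mean of $\xi_t$ is $\Phi_R'(w(Q_{t-1}))-G(R)+\Delta'$. For large $B$, this is at least $Jw_0/4$ when $Q_{t-1}\le\beta$, and at most $-Jw_0/4$ when $Q_{t-1}\ge B-\beta$. Lemma~\ref{lem:confine}, applied to $Q_t$ and to $B-Q_t$, gives
\begin{equation}\label{eq:ends}
\limsup_{t\to\infty}\Pr(Q_t\le D\text{ or }Q_t\ge B-D)\le e^{-\Omega(B)} .
\end{equation}
Hence $\limsup_t\Pr(t\in\Oc)\le z/(RB^2)+e^{-\Omega(B)}$.

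{\bf Power Computation:}
Let $V'=1+w$ and $U=Ak^2+w^2/A$. Almost everywhere, $|w'|\le U$ and therefore $|U'|\le2w_0U/A$. It follows that, for $|\xi|\le D$,
\[
V(q+\xi)-V(q)\ge(1+w(q))\,\xi-\tfrac12e^{2w_0D/A}U(q)\,\xi^2 .
\]
Condition on the past, with $Q_{t-1}=q$ and $w=w(q)$. Since $\xi_t^2\le(r_t-R)^2$, \eqref{eq:w0} gives
\[
\E\Big[V(q+\xi_t)-V(q)-\frac{p_t-\bar P}{\nu}\Big]\ge(1+w)\Delta'+\frac{(1-\epsilon)J}2w^2-\frac{(1+\epsilon)\sigma^2}2\Big(Ak^2+\frac{w^2}A\Big).
\]
The terms in $w^2$ cancel by the choice of $A$. By~\eqref{eq:margin}, the right side is at least $c_0/B^2$ for a constant $c_0>0$. Furthermore, $V(Q_t)\ge V(Q_{t-1}+\xi_t)-2D\,\ind\{Q_{t-1}\ge B-D\}$. Summing over $t$ and using~\eqref{eq:ends}, we obtain
\[
\limsup_{T\to\infty}\frac1{\nu T}\sum_t\E(p_t-\bar P)\le-\frac{c_0}{B^2}+e^{-\Omega(B)}<0
\]
for large $B$. The policy is thus feasible for all large $T$.

Letting $z\downarrow[\Theta-\gamma\chi]^+$ proves the first claim. Taking $z=0$ proves the second.
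\end{IEEEproof}

By~\eqref{eq:lout}, the two theorems match. Let $C^F(B,\epsilon)$ be the supremum of the rates $R<R_{\max}$ with $P_{out}^F(R,B)\le\epsilon$.

\begin{corollary}\label{cor:F}
The limit~\eqref{eq:introF} holds, and $B^2P_{out}^F(C^F-\chi/B^2,B)\to[\Theta-\gamma\chi]^+/C^F$. In particular:
\begin{enumerate}
\item As $\epsilon\to0$, the least memory that supports rate $C^F$ with outage probability $\epsilon$ is
\[
B=(1+o(1))\,\frac{\pi\sigma_F^2}{\sqrt{2JC^F\epsilon}} .
\]
\item If $\epsilon_B=o(B^{-2})$ and $\log(1/\epsilon_B)=o(B)$, then
\[
C^F(B,\epsilon_B)=C^F-(1+o(1))\,\frac{\pi^2\sigma_F^4}{2\gamma JB^2}.
\]
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
The limits follow from Theorems~\ref{thm:Fconv} and~\ref{thm:Fach} and from~\eqref{eq:lout}. For 1), take $\chi=0$. For 2), take $\chi$ on either side of $\Theta/\gamma$ and use the monotonicity of $\ell$ in $R$.
\end{IEEEproof}

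Part 1) replaces the bound $O(\epsilon^{-1}\log\epsilon^{-1})$ of~\cite{Gungor} in the delay limited case. As the outage analysis shows, our scheme meets the outage bound in each sufficiently late block, and not only on average. The exponential decay in Theorem~\ref{thm:Fach} is of the best possible order, by~\eqref{eq:floor}.

\section{Only Main Channel CSI}

Alice now cannot observe the queue. She can still cancel the fluctuations caused by $h_m$, but we will see that she can do nothing about those caused by $h_e$. In this section $\sigma^2=\sigma_M^2$ and $R=C-\chi/B$. We write $\nu=\nu_R$ and $\Delta=\Delta(R)=(\gamma\chi+o(1))/B$. Define
\[
F_v(y)=\frac{y}{e^{2y/v}-1},\qquad F_v(0)=\frac v2 .
\]
We need two estimates for an uncontrolled queue.

\begin{lemma}\label{lem:diff}
Let $x_t$ be adapted to a filtration $(\Fc_t)$.
\begin{enumerate}
\item[(a)] If $\E[x_t|\Fc_{t-1}]=0$, then $\E L_B(x)\le B/2+\sum_t\E x_t^2/(2B)$.
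\item[(b)] Let $x$ depend on $B$ and be bounded by a constant that does not. Suppose that, uniformly as $B\to\infty$, $B\,\E[x_t|\Fc_{t-1}]\to y$ and $\E[x_t^2|\Fc_{t-1}]\to v>0$. Then
\[
\tfrac1T\E L_B(x)=(F_v(y)+o(1))/B+O(B/T).
\]
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(a) Let $V'(q)=\min\{1,[1-q/B]^+\}$. Then $V(Q_t)=V(u_t)+\lambda_t$ and $V(q+x)\ge V(q)+V'(q)x-x^2/(2B)$. Take expectations, sum, and use $V(B)-V(0)=B/2$.

(b) Let $\varphi'(z)=(e^{a(1-z)}-1)/(e^a-1)$ with $a=2y/v$, or $\varphi'(z)=1-z$ if $y=0$. Then $\varphi'(0)=1$, $\varphi'(1)=0$ and $y\varphi'+\frac v2\varphi''=-F_v(y)$. For $V(q)=B\varphi(q/B)$, Taylor's formula gives
\begin{align*}
\E[V(u_t)-V(Q_{t-1})\mid\Fc_{t-1}]&=-(F_v(y)+o(1))/B,\\
V(Q_t)-V(u_t)&=(1+O(1/B))\lambda_t+O(1/B)\,[u_t-B]^+ .
\end{align*}
The total overflow is at most $L_B(x)+\sum_tx_t+B$, which has mean $\E L_B(x)+O(T/B)+B$. Summing over $t$ gives the result.
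\end{IEEEproof}

\begin{theorem}\label{thm:Mconv}
$\liminf_{B\to\infty}B\,\ell^M(R,B)\ge F_{\sigma^2}(\gamma\chi)$.
\end{theorem}

\begin{IEEEproof}
Fix an integer $k\geq1$ and $\eta>0$, and let $T\ge B^2$ be a multiple of $k$. By Theorem~\ref{thm:exact}, it suffices to bound the loss $L=L_B((r_t-R)_t)$ of a feasible policy. We may assume that $\E L\le T(F_{\sigma^2}(\gamma\chi)+1)/B$. All terms $o(1)$ below refer to $B\to\infty$ and are uniform over such $T$ and such policies. Write $\bar r_t=\bar r(c_t,p_t)$.

{\bf The Policy Is Close to $P^*$:}
Let $\rho_t\ge0$ be the left side of Lemma~\ref{lem:static}(d) at $(c_t,p_t)$. The power constraint gives
\begin{equation}\label{eq:meanr}
\frac1T\sum_t\E(\bar r_t-R)\le\Delta-\frac1T\sum_t\E\rho_t .
\end{equation}
On the other hand, $L\ge\sum_t(R-r_t)$. Hence $\frac1T\sum_t\E\rho_t=O(1/B)$. Since $\psi$ is convex and strictly increasing, Jensen's inequality and Lemma~\ref{lem:static}(b) and (d) give $\frac1T\sum_t\E|p_t-P^*(c_t)|=o(1)$. Define
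\[
\xi_t=r_t-\bar r_t,\qquad \xi_t^*=r(\hv(t),P^*(c_t))-\bar r(c_t,P^*(c_t)).
\]
By~\eqref{eq:holder},
\begin{equation}\label{eq:close}
\frac1T\sum_t\E(\xi_t-\xi_t^*)^2=o(1).
\end{equation}
Let $\mathcal G$ be the $\sigma$-field generated by $h_m(1),\dots,h_m(T)$. All the powers are $\mathcal G$-measurable. Given $\mathcal G$, the pairs $(\xi_t,\xi_t^*)$ are therefore independent over $t$ and have mean zero.

{\bf Decoupling the Noise from the Policy:}
Divide time into groups of $k$ blocks, and let $\Sigma_j$ be the sum of $\xi_t^*$ over group $j$. Given $\mathcal G$, couple $\Sigma_j$ monotonically to a variable $\Gamma_j$ that has the \emph{unconditional} law of $\Sigma_1$. Use independent auxiliary randomness in each group if there are atoms. The $\Gamma_j$ are then i.i.d.\ and independent of $\mathcal G$. They are bounded by $kD$, with mean zero and variance $k\sigma^2$.

We claim that $\epsilon_k:=\E(\Gamma_j-\Sigma_j)^2/k$ tends to zero as $k\to\infty$. By the strong law, the conditional variance of $\Sigma_1/\sqrt k$ tends to $\sigma^2$ almost surely. By Lindeberg's theorem, its conditional law then tends weakly to $\mathcal N(0,\sigma^2)$ almost surely. The same limits hold for the unconditional law. Weak convergence together with convergence of second moments is convergence in quadratic Wasserstein distance, and the monotone coupling attains that distance. Bounded convergence proves the claim.

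With sums taken over group $j$, put
\[
E_j=\Gamma_j-\sum_t\xi_t,\qquad U_j=\sum_t(\bar r_t-R).
\]
Then $\Gamma_j+U_j=E_j+\sum_t(r_t-R)$. Let $B'=(1+\eta)B$. By Lemma~\ref{lem:LP}(b) and (c),
\begin{equation}\label{eq:split}
L_{B'}(\Gamma+U)\le L+L_{\eta B}(E).
\end{equation}
Given $\mathcal G$, the $E_j$ are independent and centered. By~\eqref{eq:close}, $\sum_j\E E_j^2\le2T(\epsilon_k+o(1))$. Lemma~\ref{lem:diff}(a) then yields
\begin{equation}\label{eq:Eloss}
\tfrac1T\E L_{\eta B}(E)\le\frac{\epsilon_k+o(1)}{\eta B}+O(B/T).
\end{equation}

{\bf A Constant Drift Is Best:}
The sequence $U$ is $\mathcal G$-measurable and hence independent of $\Gamma$. By convexity, $\E L_{B'}(\Gamma+U)\ge\E L_{B'}(\Gamma+\E U)$. The law of $\Gamma$ is invariant under cyclic shifts. By Lemma~\ref{lem:LP}(d), a cyclic shift of the deterministic sequence $\E U$ thus changes the last expectation by at most $B'$. Average over all shifts and use convexity again. This replaces $\E U$ by its time average, which is at most $k\Delta$ by~\eqref{eq:meanr}. Since $L_{B'}$ is nonincreasing,
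\[
\E L_{B'}(\Gamma+U)\ge\E L_{B'}\big((\Gamma_j+k\Delta)_j\big)-B' .
\]
Apply Lemma~\ref{lem:diff}(b) to these $T/k$ steps, with $v=k\sigma^2$ and $y=k(1+\eta)\gamma\chi$, and note that $F_{kv}(ky)=kF_v(y)$. Together with \eqref{eq:split} and \eqref{eq:Eloss}, and after letting $T\to\infty$, this gives
\[
\liminf_{B\to\infty}B\,\ell^M(R,B)\ge\min\Big\{F_{\sigma^2}(\gamma\chi)+1,\ \frac{F_{\sigma^2}((1+\eta)\gamma\chi)}{1+\eta}-\frac{\epsilon_k}{\eta}\Big\}.
\]
Let $k\to\infty$ and then $\eta\to0$.
\end{IEEEproof}

The matching policy uses a negligible part of the memory to absorb the fluctuations that Alice can see.

\begin{theorem}\label{thm:Mach}
$\limsup_{B\to\infty}B\,\ell^M(R,B)\le F_{\sigma^2}(\gamma\chi)$.
\end{theorem}

\begin{IEEEproof}
{\bf The Scheme:}
Put $B_1=B^{3/4}$ and $w_0=B^{-5/8}$. Alice and Bob run a virtual queue $\tilde Q_t$ of size $B_1$ with increments
\[
y_t=\bar r(c_t,p_t)-G(R)+w_0^2 .
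\]
They use $p_t=P_{R,w_0}(c_t)$ if $\tilde Q_{t-1}\le B_1/2$, and $p_t=P_{R,-w_0}(c_t)$ otherwise. This requires only the main CSI.

By Lemma~\ref{lem:static}(c), the drift of $y_t$ points toward $B_1/2$ and has magnitude at least $Jw_0/4$ for large $B$. Apply Lemma~\ref{lem:confine} to $\tilde Q_t$ and to $B_1-\tilde Q_t$, with $\beta=B_1/3$. Since $w_0B_1=B^{1/8}$, the long run mean loss and mean overflow per block of the virtual queue are both $o(B^{-2})$.

{\bf Power Computation:}
For $w=\pm w_0$, the bound $\Phi_R''\le4/3$ gives
\[
\E\Big[\bar r(c,P_{R,w})-\frac{P_{R,w}-\bar P}{\nu}\Big]=\Phi_R(w)-w\Phi_R'(w)\ge G(R)-\tfrac23w_0^2 .
\]
Hence $\E(p_t-\bar P)/\nu\le\E y_t-w_0^2/3$. The sum of the $y_t$ is at most $B_1$ plus the total overflow. Since $w_0^2=B^{-5/4}$ dominates the overflow rate, the policy is feasible for large $B$ and all large $T$.

{\bf Leakage Computation:}
Write $r_t-R=x_t+y_t$, where $x_t=r_t-\bar r(c_t,p_t)+\Delta-w_0^2$. The $x_t$ are bounded. Given $\hv^{t-1}$, their mean is $\Delta-w_0^2=(\gamma\chi+o(1))/B$, and their second moment is $\sigma^2+o(1)$ by Lemma~\ref{lem:static}(b). Lemmas~\ref{lem:LP}(b) and~\ref{lem:diff}(b) give
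\[
\limsup_{T\to\infty}\tfrac1T\E L_B(x+y)\le\limsup_{T\to\infty}\tfrac1T\E\big[L_{B-B_1}(x)+L_{B_1}(y)\big]\le\frac{F_{\sigma^2}(\gamma\chi)+o(1)}{B}.
\]
Theorem~\ref{thm:exact} completes the proof.
\end{IEEEproof}

Theorems~\ref{thm:Mconv} and~\ref{thm:Mach} prove~\eqref{eq:introM}, with the right side read as $\sigma_M^2/2$ when $\chi=0$. Thus the least memory that supports rate $C^M$ with leakage rate $\delta\to0$ is $(1+o(1))\sigma_M^2/(2\delta)$. By~\eqref{eq:lout}, outage probability $\epsilon$ at that rate requires a memory of order at least $\epsilon^{-1}$, compared with $\epsilon^{-1/2}$ under full CSI. In this scenario we have determined the constant for the leakage rate, but not for the outage probability.

\section{Conclusions}

With a strict delay constraint and a finite memory, the best secrecy that any code can offer is described exactly by a controlled queue. A recursively hashed state realizes that queue without knowledge of the eavesdropper's channel. Such knowledge remains valuable because it lets the transmitter steer the queue, which reduces the leakage at capacity from order $B^{-1}$ to order $B^{-2}$. We found the exact constant in both cases. Questions left open include 1) the sharp outage probability under main CSI, 2) fading that is correlated in time or not invertible, such as Rayleigh fading, and 3) the joint effect of finite memory and finite coherence time.

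\begin{thebibliography}{99}
\bibitem{Wyner} A. D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, vol. 54, 1975.
\bibitem{LH} S. K. Leung-Yan-Cheong and M. E. Hellman, ``The Gaussian wire-tap channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 24, 1978.
\bibitem{GLE} P. K. Gopala, L. Lai, and H. El Gamal, ``On the secrecy capacity of fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.
\bibitem{HT} S. V. Hanly and D. N. C. Tse, ``Multiaccess fading channels, Part II: Delay-limited capacities,'' \emph{IEEE Trans. Inf. Theory}, vol. 44, 1998.
\bibitem{Bloch} M. Bloch, J. Barros, M. R. D. Rodrigues, and S. W. McLaughlin, ``Wireless information-theoretic security,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.
\bibitem{KKEY} K. Khalil, O. O. Koyluoglu, H. El Gamal, and M. Youssef, ``Opportunistic secrecy with a strict delay constraint,'' arXiv:0907.3341, 2009; \emph{IEEE Trans. Commun.}, vol. 61, 2013.
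\bibitem{Gungor} O. Gungor, J. Tan, C. E. Koksal, H. El Gamal, and N. B. Shroff, ``Secrecy outage capacity of fading channels,'' arXiv:1112.2791; \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013.
\bibitem{BSP} K.-L. Besser, R. F. Schaefer, and H. V. Poor, ``Reliability and latency analysis for wireless communication systems with a secret-key budget,'' arXiv:2304.02538, 2023.
\bibitem{BBCM} C. H. Bennett, G. Brassard, C. Cr\'epeau, and U. M. Maurer, ``Generalized privacy amplification,'' \emph{IEEE Trans. Inf. Theory}, vol. 41, 1995.
\bibitem{XGT} S. Xiao, W. Gong, and D. Towsley, ``Secure wireless communication with dynamic secrets,'' in \emph{Proc. IEEE INFOCOM}, 2010.
\bibitem{BH} B. Barak and S. Halevi, ``A model and architecture for pseudo-random generation with applications to /dev/random,'' in \emph{Proc. ACM CCS}, 2005.
\bibitem{BG} R. A. Berry and R. G. Gallager, ``Communication over fading channels with delay constraints,'' \emph{IEEE Trans. Inf. Theory}, vol. 48, 2002.
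\bibitem{SK} R. Srivastava and C. E. Koksal, ``Basic performance limits and tradeoffs in energy harvesting sensor nodes with finite data and energy storage,'' arXiv:1009.0569, 2010.
\bibitem{AHS} B. Ata, J. M. Harrison, and L. A. Shepp, ``Drift rate control of a Brownian processing system,'' \emph{Ann. Appl. Probab.}, vol. 15, 2005.
\bibitem{Harrison} J. M. Harrison, \emph{Brownian Motion and Stochastic Flow Systems}. Wiley, 1985.
\bibitem{SS} S. M. Shah and V. Sharma, ``Enhancing secrecy rates in a wiretap channel,'' arXiv:1505.01374; \emph{Digit. Commun. Netw.}, vol. 6, 2020.
\end{thebibliography}

\end{document}
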